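\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\title{Periodic complexes of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which regular local rings the total rank inequality
holds for $2$-periodic free complexes with nonzero homology of finite
length. In every characteristic, it holds exactly when the dimension
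$d$ is at most two. The least rank of such a complex is $2d$ for
$1\leq d\leq 4$, and it is never more than $2^{\lceil 3d/4\rceil}$.
We also show that every power series in $d$ variables of order at
least $d/2+5$ is a sum of $\lceil 3d/4\rceil$ products of nonunits.
It therefore has a reduced matrix factorization of size
$2^{\lceil 3d/4\rceil-1}$.
\end{abstract}

\maketitle

\section{Introduction}

A series of conjectures going back to Buchsbaum, Eisenbud and Horrocks
predicts that no free complex supported at a point is smaller than the
Koszul complex. Let $R$ be a regular local ring of dimension $d\geq1$,
and let $F$ be a complex of free $R$-modules whose homology is nonzero
and of finite length. The \emph{total rank inequality} for $F$ is
\begin{equation}\label{total}
\rk F\geq 2^d .
\end{equation}
It holds when $F$ resolves a module. This was proved by Walker
\cite{W} when $2$ is invertible; see VandeBogert and Walker \cite{VW}
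for characteristic two. Avramov, Buchweitz and Iyengar \cite{ABI}
conjectured it for differential modules with a free flag, a class that
contains all bounded free complexes. Iyengar and Walker \cite{IW}
found bounded counterexamples when $d\geq8$ and the residue
characteristic is not two. In characteristic zero their examples have
rank $\binom{d+2}{d/2+1}$ for even $d$, and tensor products of these
have rank about $1.96^{\,d}$.

The version of the problem that bears on maximal Cohen--Macaulay
modules concerns \emph{periodic} complexes, that is, complexes graded
by $\ZZ/2$. A reduced matrix factorization of size $m$ of an isolated
hypersurface singularity has an endomorphism complex. This complex is
periodic of rank $4m^2$, and its homology is nonzero of finite length.
Applied to it, \eqref{total} would give $m\geq 2^{d/2-1}$. For even
$d$ this is the bound conjectured by Buchweitz, Greuel and Schreyer
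\cite{BGS}.

Folding the examples of \cite{IW} gives periodic counterexamples to
\eqref{total}, but says nothing about dimensions $3\leq d\leq7$ or
about characteristic two. If the $\ZZ/2$-grading is also dropped,
there are differential modules violating \eqref{total} already for
$d=2$; see DeVries \cite{DV}, and Banks and VandeBogert \cite{BV}.

We decide the periodic problem for all regular local rings, and we
lower the base of the exponential from about $1.96$ to
$2^{3/4}<1.69$. Write $\rho(R)$ for the least rank of a periodic
complex over $R$ with nonzero homology of finite length. The following
is Theorem \ref{main}.

\medskip
\noindent\textbf{Theorem.} \textit{Let $R$ be a regular local ring of
dimension $d\geq1$. Then
$$\rho(R)\leq 2^{\lceil 3d/4\rceil},$$
and $\rho(R)=2d$ if $d\leq4$. The total rank inequality holds for all
periodic complexes over $R$ if and only if $d\leq2$.}
\medskip

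The complexes used for the general bound deform to matrix
factorizations. The usual construction of a factorization of an
arbitrary $f$ writes $f$ in terms of the $d$ variables, and gives
matrices of size $2^{d-1}$. If the hypersurface contains a smooth
curve, one gets size $2^{d-2}$. We show that size
$2^{\lceil 3d/4\rceil-1}$ is possible whenever $R$ is complete and $f$
has order at least $d/2+5$. In particular a general form of large
degree, in at least eight variables, is a sum of fewer products of
power series than of products of forms.

These results fall short of determining the growth of $\rho(R)$, since
our bounds match only for $d\leq4$. They neither prove nor disprove
the conjecture of \cite{BGS}, and they make no claim about bounded
complexes. The proofs are elementary, and the two building blocks come
from classical geometry, as explained in Remark \ref{credit}.

Section 2 collects the facts about supports and tensor products that
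we need. Section 3 constructs the examples in dimensions three and
four. Section 4 proves that they are optimal and deduces the theorem.
Section 5 contains the application to hypersurface singularities.

\section{Generalities on periodic complexes}

In the whole paper $(R,\mm)$ is a regular local ring of dimension
$d\geq1$. It need not contain a field. For a prime $\pp$ we write
$\kappa(\pp)$ for the residue field of $R_\pp$.

\begin{defi}
A \emph{factorization} of $f\in R$ is a finitely generated free module
$F=F_0\oplus F_1$, graded by $\ZZ/2$, with an odd endomorphism
$\partial$ such that $\partial^2=f\cdot\mathrm{id}_F$. Its \emph{rank}
is $\rk F_0+\rk F_1$. It is \emph{reduced} if
$\partial F\subset\mm F$.

A \emph{periodic complex} is a factorization of $0$. Its homology is
$H(F)=\ker\partial/\operatorname{im}\partial$, and $\Supp F$ denotes
the support of the module $H(F)$.
\end{defi}

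Thus $H(F)$ is nonzero of finite length exactly when
$\Supp F=\{\mm\}$. We denote the two components of $\partial$ by
$\varphi\colon F_1\to F_0$ and $\psi\colon F_0\to F_1$.

If $f\in\mm$ is nonzero, then $(\varphi,\psi)$ is a matrix
factorization in the sense of Eisenbud \cite{E}. In that case $F_0$
and $F_1$ have the same rank, called the \emph{size}. If $F$ is
nonzero and reduced, then $\coker\varphi$ is a nonzero maximal
Cohen--Macaulay $R/(f)$-module without free summands \cite[\S6]{E}.

\begin{lema}\label{support}
Let $F$ be a periodic complex over $R$.
\begin{enumerate}
\item[(i)] $F$ is the direct sum of a contractible periodic complex
and a reduced one.
\item[(ii)] A prime $\pp$ belongs to $\Supp F$ if and only if
$F\otimes\kappa(\pp)$ is not exact.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Suppose that $F$ is not reduced. After exchanging $F_0$ and $F_1$
if necessary, $\varphi$ has a unit entry. By changing bases we can
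write $\varphi=(1)\oplus\varphi'$. The equations $\varphi\psi=0$ and
$\psi\varphi=0$ then give $\psi=(0)\oplus\psi'$. This splits off a
contractible summand, and we conclude by induction on the rank.

(ii) The ring $R_\pp$ is regular, and the argument for (i) applies to
it. So we may assume that $F_\pp$ is reduced. Then
$F\otimes\kappa(\pp)$ has zero differential, and it is exact only if
$F_\pp=0$. It remains to see that $H(F_\pp)=0$ forces $F_\pp=0$.
If $H(F_\pp)=0$, then
$$\cdots\stackrel{\varphi}{\longrightarrow}(F_0)_\pp
\stackrel{\psi}{\longrightarrow}(F_1)_\pp
\stackrel{\varphi}{\longrightarrow}(F_0)_\pp$$
is a minimal free resolution over a regular local ring. It is
therefore finite, and both modules are zero.
\end{proof}

The tensor product of two periodic complexes $F$ and $G$ is the module
$F\otimes_RG$ with the differential
$$\partial(u\otimes v)=\partial u\otimes v+(-1)^{|u|}u\otimes\partial v,$$
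where $|u|$ is the parity of $u$. It is a periodic complex of rank
$\rk F\cdot\rk G$.

\begin{lema}\label{tensor}
$\Supp(F\otimes G)=\Supp F\cap\Supp G$.
\end{lema}

\begin{proof}
Over a field, a periodic complex is the direct sum of its homology and
a contractible complex. Hence the homology of a tensor product over
$\kappa(\pp)$ is the tensor product of the homologies. Now apply Lemma
\ref{support}(ii).
\end{proof}

We shall use the following standard construction; see for instance
\cite{BGS}. Given sequences $g=(g_1,\dots,g_s)$ and
$h=(h_1,\dots,h_s)$ in $R$, let $K(g,h)$ be the exterior algebra of
$R^s$, graded by parity. Let $\varepsilon_i$ be left multiplication by
the $i$-th basis vector, and let $\iota_i$ be contraction with the
$i$-th dual basis vector. Put
$$\partial=\sum_{i=1}^s(g_i\varepsilon_i+h_i\iota_i).$$

\begin{lema}\label{koszul}
Let $f=\sum g_ih_i$.
\begin{enumerate}
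\item[(i)] $K(g,h)$ is a factorization of $f$ of rank $2^s$. It is
reduced if all the $g_i$ and $h_i$ lie in $\mm$.
\item[(ii)] If $f=0$, then
$\Supp K(g,h)=V(g_1,\dots,g_s,h_1,\dots,h_s)$.
\item[(iii)] If $s\geq2$, then $\det\varphi=\pm f^{2^{s-2}}$ in the
monomial bases.
\end{enumerate}
\end{lema}

\begin{proof}
The $\varepsilon_i$ anticommute and have square zero, and so do the
$\iota_i$. Moreover
$\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}$. This gives
(i), and also
$$\partial\iota_i+\iota_i\partial=g_i,\qquad
\partial\varepsilon_i+\varepsilon_i\partial=h_i.$$
So if $f=0$, all the $g_i$ and $h_i$ annihilate the homology. If a
prime $\pp$ contains all of them, then $K(g,h)\otimes\kappa(\pp)$ has
zero differential. Thus (ii) follows from Lemma \ref{support}(ii).

It is enough to prove (iii) when the $g_i$ and $h_i$ are
indeterminates over $\ZZ$. Then $f$ is irreducible, since $s\geq2$.
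As $\det\varphi\cdot\det\psi$ is a power of $f$, so is $\det\varphi$,
up to sign. Its degree is $2^{s-1}$, which determines the exponent.
\end{proof}

\section{Periodic complexes in dimensions three and four}

\begin{prop}\label{three}
For any $x,y,z\in\mm$ there is a reduced periodic complex of rank $6$
with support $V(x,y,z)$.
\end{prop}

\begin{proof}
Take $F_0=F_1=R^3$ and
$$\varphi=\begin{pmatrix}0&-z&y\\ z&0&-x\\ -y&x&0\end{pmatrix},
\qquad
\psi=\begin{pmatrix}x^2&xy&xz\\ xy&y^2&yz\\ xz&yz&z^2\end{pmatrix}.$$
If $v$ is the column $(x,y,z)^t$, then $\psi=vv^t$, $\varphi v=0$ and
$v^t\varphi=0$. Hence $\varphi\psi=\psi\varphi=0$.

Let $\pp$ be a prime. If it contains $x,y,z$, both maps vanish over
$\kappa(\pp)$. Otherwise $\psi$ has rank one over $\kappa(\pp)$. In
that case $\varphi$ has rank two, since it is singular and its
principal $2\times2$ minors are $x^2$, $y^2$, $z^2$. The two ranks add
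up to three, so $F\otimes\kappa(\pp)$ is exact. Lemma
\ref{support}(ii) finishes the proof.
\end{proof}

In four variables we use the identity
\begin{equation}\label{identity}
x^2\cdot y^2+z^2\cdot(-w^2)+(zw-xy)\cdot(zw+xy)=0.
\end{equation}
It has only three terms, yet its six factors vanish simultaneously
only where all four variables vanish.

\begin{prop}\label{four}
For any $x,y,z,w\in\mm$ there is a reduced periodic complex of rank
$8$ with support $V(x,y,z,w)$.
\end{prop}

\begin{proof}
Take $K(g,h)$ with
$$g=(x^2,\ z^2,\ zw-xy),\qquad h=(y^2,\ -w^2,\ zw+xy).$$
By \eqref{identity} and Lemma \ref{koszul}(i), this is a reduced
periodic complex of rank $2^3$. The ideal generated by the entries of
$g$ and $h$ lies between $(x^2,y^2,z^2,w^2)$ and $(x,y,z,w)$. Lemma
\ref{koszul}(ii) gives the support.
\end{proof}

\begin{rem}\label{credit}
Both constructions have well-known ancestors. The complex of
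Proposition \ref{three} is the Koszul complex on $x,y,z$ with its two
ends spliced together. Differential modules obtained by deforming
Koszul complexes in this manner are studied in \cite{BV}.

The identity \eqref{identity} defines a morphism from $\PP^3$ to the
Pl\"ucker quadric by forms of degree two. Such morphisms go back to
Tango \cite{Ta}. The associated four-generated bundles of rank two on
$\PP^3$ are used by Kumar, Peterson and Rao \cite{KPR}. The identity
is a difference of two copies of the relation $x^2\cdot y^2=(xy)^2$,
which also underlies the ungraded example of rank two discussed in
\cite{DV}.
\end{rem}

\section{The least rank of a periodic complex}

We first show that the examples of the previous section cannot be
improved.

\begin{prop}\label{lower}
Let $F$ be a periodic complex with $\Supp F=\{\mm\}$. Then
$\rk F\geq 2\min(d,4)$.
\end{prop}

\begin{proof}
By Lemma \ref{support}(i) we may assume that $F$ is reduced. Let $a$
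and $b$ be the ranks of $\varphi$ and $\psi$ over the fraction field.
After exchanging $F_0$ and $F_1$ if necessary, we have $a\leq b$.
Since $F$ is exact over the fraction field,
$$\rk F_0=\rk F_1=a+b>0.$$
We have to prove that $a+b\geq\min(d,4)$. This is clear if $a\geq2$.

Let $\pp\neq\mm$ be a prime. The ranks of $\varphi$ and $\psi$ over
$\kappa(\pp)$ are at most $a$ and $b$. By Lemma \ref{support}(ii) they
add up to $a+b$. So they are equal to $a$ and $b$.

Suppose that $a=0$. Then $\det\psi$ lies in $\mm$ and in no other
prime. By Krull's principal ideal theorem $d=1$, and we are done.

Suppose that $a=1$. Since $R$ is factorial, the line spanned by the
columns of $\varphi$ over the fraction field contains a vector
$u\in R^{a+b}$ whose entries have no common factor. Every column of
$\varphi$ is an $R$-multiple of $u$. Thus $\varphi=uv^t$ for some
$v\in R^{a+b}$. Let $I$ and $I'$ be the ideals generated by the
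entries of $u$ and of $v$. The entries of $\varphi$ generate $II'$, so
$$V(I)\cup V(I')=\{\mm\}.$$
One of the two ideals is therefore $\mm$-primary. It is generated by
$a+b$ elements, and Krull's height theorem gives $a+b\geq d$.
\end{proof}

\begin{teo}\label{main}
Let $R$ be a regular local ring of dimension $d\geq1$. Write $d=4q+r$
with $0\leq r\leq3$, and put $(c_0,c_1,c_2,c_3)=(1,2,4,6)$.
\begin{enumerate}
\item[a)] $\rho(R)\leq c_r\,8^q\leq 2^{\lceil 3d/4\rceil}$.
\item[b)] If $d\leq4$, then $\rho(R)=2d$.
\item[c)] The inequality \eqref{total} holds for every periodic
complex over $R$ with nonzero homology of finite length if and only if
$d\leq2$.
\end{enumerate}
\end{teo}

\begin{proof}
a) Divide a regular system of parameters into $q$ groups of four and
$r$ remaining elements. To each group of four attach the complex of
Proposition \ref{four}. If $r=3$, attach to the remaining elements the
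complex of Proposition \ref{three}. If $r\leq2$, attach to each
remaining element $t$ the complex $K(t,0)$, which has rank two and
support $V(t)$.

The tensor product of all these complexes has rank $c_r8^q$. By Lemma
\ref{tensor} its support is $\{\mm\}$. The second inequality holds
because $c_r\leq2^r$ and $3q+r=\lceil 3d/4\rceil$.

b) For $d=1,2,3,4$, part a) gives the upper bounds $2,4,6,8$.
Proposition \ref{lower} gives the same lower bounds.

c) If $d\leq2$, then $\rho(R)=2d=2^d$. If $d=3$, then $\rho(R)=6<8$.
If $d\geq4$, then $\rho(R)\leq2^{d-q}<2^d$.
\end{proof}

\section{Matrix factorizations of power series of high order}

In this section $R$ is complete. We deform the identity
\eqref{identity} to an expression for an arbitrary element of high
order. The following lemma is an instance of Newton approximation, in
the form familiar from Tougeron's implicit function theorem \cite{To}.
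The proof works in every characteristic.

\begin{lema}\label{newton}
Let $g_1,\dots,g_s,h_1,\dots,h_s\in\mm$ satisfy $\sum g_ih_i=0$, and
let $J$ be the ideal that they generate. For every $f\in\mm J^2$ there
are elements $g_i'\in g_i+\mm J$ and $h_i'\in h_i+\mm J$ such that
$f=\sum g_i'h_i'$.
\end{lema}

\begin{proof}
Suppose that, for some $n\geq1$, we have elements
$\tilde g_i\in g_i+\mm J$ and $\tilde h_i\in h_i+\mm J$ with
$$e=f-\sum\tilde g_i\tilde h_i\in\mm^nJ^2 .$$
For $n=1$ the original elements will do. By Nakayama's lemma the
$\tilde g_i$ and $\tilde h_i$ generate $J$. Hence we can write
$$e=\sum(\tilde g_i\beta_i+\alpha_i\tilde h_i),
\qquad \alpha_i,\beta_i\in\mm^nJ.$$
Then
$$f-\sum(\tilde g_i+\alpha_i)(\tilde h_i+\beta_i)
=-\sum\alpha_i\beta_i\in\mm^{2n}J^2.$$
So we can repeat the step with $2n$ in place of $n$. The corrections
tend to zero, the ring is complete, and the ideal $\mm J$ is closed.
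The limits are the required elements.
\end{proof}

\begin{teo}\label{mf}
Let $R$ be a complete regular local ring of dimension $d\geq2$, and
put $s=\lceil 3d/4\rceil$. Let $f$ be a nonzero element of
$\mm^{2\lfloor d/4\rfloor+5}$.
\begin{enumerate}
\item[a)] There are $g_i',h_i'\in\mm$ such that
$f=g_1'h_1'+\dots+g_s'h_s'$.
\item[b)] The element $f$ has a reduced matrix factorization of size
$2^{s-1}$.
\item[c)] If $f$ is irreducible, then $R/(f)$ has a maximal
Cohen--Macaulay module of rank $2^{s-2}$ without free summands.
\end{enumerate}
\end{teo}

\begin{proof}
Write $d=4q+r$, and divide a regular system of parameters as in the
proof of Theorem \ref{main}. Add together the identities
\eqref{identity} for the $q$ groups of four, and the identities
$t\cdot0=0$ for the $r$ remaining parameters. This gives a relation
$\sum g_ih_i=0$ with $3q+r=s$ terms. Let $J$ be the ideal generated by
its factors. We claim that
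\begin{equation}\label{contain}
\mm^{2q+5}\subset\mm J^2.
\end{equation}

Consider a group $x,y,z,w$. Every cubic monomial in these four
elements lies in $J$. This is clear if the monomial is divisible by a
square. For the other four monomials we use
$$xyz=z(zw+xy)-z^2w$$
and the analogous expressions for $xyw$, $xzw$ and $yzw$.

Now take a monomial of degree at least $2q+1$ in all the parameters.
Either it is divisible by one of the $r$ remaining parameters, or it
has degree at least three in one of the groups. In both cases it is
divisible by a monomial of degree at most three that lies in $J$.
Applying this twice, we see that every monomial of degree $2q+4$ lies
in $J^2$. This proves \eqref{contain}.

Part a) follows from \eqref{contain} and Lemma \ref{newton}. For b),
take $K(g',h')$ and use Lemma \ref{koszul}(i).

For c), let $M=\coker\varphi$ for this factorization. It is maximal
Cohen--Macaulay without free summands, because the factorization is
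reduced. Since $f$ annihilates $M$, its rank over $R/(f)$ is the
length of $M_{(f)}$ over the discrete valuation ring $R_{(f)}$. This
length is the valuation of $\det\varphi$, which is $2^{s-2}$ by Lemma
\ref{koszul}(iii).
\end{proof}

Part a) has no homogeneous counterpart. The \emph{strength} of a form
$f$ is the least $s$ for which $f=\sum_{i=1}^sg_ih_i$ with $g_i,h_i$
forms of positive degree. Its \emph{slice rank} is defined in the same
way, with the $g_i$ required to be linear. Ballico, Bik, Oneto and
Ventura \cite{BBOV} proved that these two numbers agree for a general
complex form of any given degree at least two.

\begin{cor}
Let $d\geq8$, and let $f\in\CC[x_1,\dots,x_d]$ be a general form of
degree at least $2d-4$. Then $f$ has strength $d-1$, but in
$\CC[[x_1,\dots,x_d]]$ it is a sum of $\lceil 3d/4\rceil<d-1$ products
of two nonunits.
\end{cor}

\begin{proof}
The slice rank of $f$ is the least codimension of a linear subspace of
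$\PP^{d-1}$ on which $f$ vanishes. The lines in $\PP^{d-1}$ form a
family of dimension $2d-4$, and containing a given line imposes
$\deg f+1>2d-4$ independent conditions on $f$. So the hypersurface
$f=0$ contains no line, and the slice rank is $d-1$. By \cite{BBOV}
the strength is also $d-1$.

Since $d\geq8$, we have $2d-4\geq2\lfloor d/4\rfloor+5$ and
$\lceil 3d/4\rceil=d-\lfloor d/4\rfloor\leq d-2$. The second assertion
now follows from Theorem \ref{mf}\,a).
\end{proof}

\begin{rem}
If $f\in\CC[[x_1,\dots,x_d]]$ has an isolated singularity and
$f=\sum_{i=1}^sg_ih_i$ with all factors in $\mm$, then $s\geq d/2$.
Indeed, the $2s$ factors generate an ideal containing all the partial
derivatives of $f$. So for an isolated singularity of order at least
$d/2+5$, the least number of products lies between $d/2$ and
$\lceil 3d/4\rceil$. We do not know whether the constant $3/4$ is
optimal over $\CC$, either here or in Theorem \ref{main}.
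\end{rem}

\end{document}
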